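\documentclass[final,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\chr{char}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\Sym{Sym}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\be{\mathbf e}
\newcommand\fm{\mathfrak m}
\newcommand\kk{\Bbbk}
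\newcommand\inv{^{-1}}
\newcommand\iso{\cong}
\newcommand\grp[1]{\langle #1 \rangle}

\title{When the fixed ring of a twisted generalized Weyl algebra is a twisted generalized Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16W22,16S32,16W50}
\keywords{Fixed ring, twisted generalized Weyl algebra, consistency equation, finite generation}

\begin{document}

\begin{abstract}
Gaddis and Rosso showed, under some restrictions, that the fixed ring of a twisted generalized Weyl algebra (TGWA) by a diagonal automorphism contains a natural subring that is a TGWA. We prove this for every regular, consistent TGWA, for groups of automorphisms, and with no condition on the base ring and no coprimality. We also answer their question on the consistency of the subring. We then turn to the full fixed ring. We give a necessary and sufficient condition for it to equal the subring, which is finite in all finite Cartan types and, over normal domains, explicit in types $ADE$. For the Weyl algebras we classify the finite diagonal groups whose fixed ring is a TGWA over the same base ring. Finally, we show that the fixed ring of a TGWA need not be finitely generated, and need not be isomorphic to a TGWA of any rank over any ring.
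\end{abstract}

\maketitle

\section{Introduction}

A basic question about a class of algebras is whether it contains the rings of invariants of its members. The Weyl algebras do not form such a class, but Jordan and Wells \cite{JW} found that generalized Weyl algebras (GWAs) of rank one are stable under taking invariants by diagonal automorphisms of finite order. In higher rank the natural candidates are the twisted generalized Weyl algebras (TGWAs) of Mazorchuk and Turowska \cite{MT}.

Their invariants were studied by Gaddis and Rosso \cite{GR}. Let $A$ be a TGWA over $R$ with generators $X_i^\pm$, and let $\phi$ be an automorphism that preserves $R$ and scales $X_i^\pm$ by $\alpha_i^{\pm1}$, where $\alpha_i$ has order $m_i$. They assume that $\ord(\phi|_R),m_1,\dots,m_n$ are finite and pairwise coprime, and that $R$ is a commutative domain unless $\phi|_R$ is trivial. Their main result \cite[Theorem 3.10]{GR} is that the subring $B\subset A^\phi$ generated by $R^\phi$ and the $(X_i^\pm)^{m_i}$ is a TGWA satisfying the first of the two consistency equations. The second equation is left open \cite[Remark 3.7]{GR}. The equality $A^\phi=B$ is obtained in type $(A_1)^n$, and in type $A_2$ when one $m_i$ is $1$ and a sequence of Chebyshev values never vanishes. The result in type $(A_1)^n$ has since been extended to Bell--Rogalski algebras, again for coprime orders \cite{GRW}, and has a Poisson analogue \cite{G}. Products of cyclic groups acting on GWAs appear in \cite{FS,S}.

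\begin{example}\label{ex.intro}
Let $A$ be the second Weyl algebra over $\CC$, and let $\phi$ negate $x_1,x_2,\partial_1,\partial_2$. Here $m_1=m_2=2$, and the invariant $x_1\partial_2$ is not in $B$. Nevertheless $A^\phi$ is a TGWA, with generators $x_1\partial_2$, $\partial_1x_2$, $x_2^2$, $\partial_2^2$ (compare \cite{HS}).
\end{example}

One may therefore hope that the whole fixed ring is always a TGWA, possibly on other generators or over another base ring. We show that this is false, and we determine what is true in its place. Section \ref{sec.tgwa} contains background and a product formula for words in a TGWA.

In Section \ref{sec.fix} we prove that $B$ is a regular, consistent TGWA whenever $A$ is (Theorem \ref{thm.fix}). The base ring and the orders $m_i$ are arbitrary, and $\phi$ may be replaced by a group whose action on $R$ need not be finite. In particular, both consistency equations pass to $B$. Theorem \ref{thm.crit} characterizes the equality of $B$ with the fixed ring and reduces it to the blocks of a subgraph of the Dynkin diagram.

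Section \ref{sec.A1} treats the full fixed ring without coprimality, for a class of TGWAs of type $(A_1)^n$ containing the Weyl algebras. The fixed ring is a TGWA over $R$ exactly when the lattice of invariant degrees has a basis modeled on a rooted forest (Theorem \ref{thm.A1}). For one automorphism this is an arithmetic condition on the $m_i$ (Corollary \ref{cor.cyclic}). It always holds for $n\le2$ and for $\phi$ of prime power order, and it fails for the orders $(6,10,15)$.

In Section \ref{sec.A2} we reduce the criterion of Theorem \ref{thm.crit} to an explicit finite set of degrees whenever the Dynkin diagram is a forest (Theorem \ref{thm.finite}). For simply laced forests over integrally closed domains we solve it completely (Theorem \ref{thm.ADE}). We do not obtain a finite criterion for diagrams with cycles.

Finally, in Section \ref{sec.counter}, we construct a TGWA of rank two over $\CC[u^{\pm1}]$ and an automorphism satisfying all the hypotheses of \cite[Theorem 3.10]{GR} whose fixed ring is neither finitely generated nor isomorphic to any TGWA (Theorem \ref{thm.counter}).

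Our use of walks and walls follows the lattice models of Hartwig and Rosso \cite{HR} and Hartwig \cite{H3}.

\subsection*{Notation}
Algebras and automorphisms are over a field $\kk$. We write $[n]=\{1,\dots,n\}$ and $\NN=\{0,1,\dots\}$, and $\be_1,\dots,\be_n$ is the standard basis of $\ZZ^n$. For $g\in\ZZ^n$ we write $g=g^+-g^-$, where $g^\pm\in\NN^n$ have disjoint supports. The notation $a\sim b$ means $a\in\kk^\times b$.

\section{Twisted generalized Weyl algebras}\label{sec.tgwa}

For a $\ZZ^n$-graded algebra $E$, let $\cJ(E)$ be the largest graded ideal whose component of degree $0$ vanishes.

\begin{definition}
A \emph{twisted generalized Weyl datum (TGWD)} $(R,\sigma,t)$ of rank $n\ge1$ consists of an algebra $R$, commuting automorphisms $\sigma_1,\dots,\sigma_n$, and central elements $t_1,\dots,t_n$. Given $\mu_{ij}\in\kk^\times$, let $\cC$ be generated over $R$ by $X_1^\pm,\dots,X_n^\pm$ with relations
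\begin{equation}\label{eq.rels}
X_i^\pm r=\sigma_i^{\pm1}(r)X_i^\pm,\qquad X_i^-X_i^+=t_i,\qquad X_i^+X_i^-=\sigma_i(t_i),\qquad X_i^+X_j^-=\mu_{ij}X_j^-X_i^+
\end{equation}
for $r\in R$ and $i\ne j$, and graded by $\deg X_i^\pm=\pm\be_i$. The associated \emph{TGWA} is $\cA_\mu(R,\sigma,t)=\cC/\cJ(\cC)$. It is \emph{regular} if the $t_i$ are regular in $R$, and \emph{$\mu$-consistent} if $R$ embeds in it.
\end{definition}

As in \cite{GR2}, we allow $t_i=0$, although this matters only in the non-regular case of Theorem \ref{thm.fix}. Futorny and Hartwig \cite[Theorem 6.2]{FH} proved that a regular TGWD is $\mu$-consistent exactly when
\begin{align}
\label{eq.cons1}\sigma_i\sigma_j(t_it_j)&=\mu_{ij}\mu_{ji}\sigma_i(t_i)\sigma_j(t_j),\\
\label{eq.cons2}t_j\sigma_i\sigma_k(t_j)&=\sigma_i(t_j)\sigma_k(t_j)
\end{align}
for all distinct indices.

Put $\sigma^g=\prod_i\sigma_i^{g_i}$, and let $T$ be the multiplicative monoid generated by all $\sigma^g(t_i)$. A \emph{word} is a string in the letters $X_i^\pm$, and it is \emph{positive} if only the $X_i^+$ occur. Let $w^*$ be the word obtained by reversing $w$ and changing all signs. The first part of the next lemma is \cite[Lemma 3.2]{H1}.

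\begin{lemma}\label{lem.words}
Let $w$ be a word of degree $g$. Then $w\sim zu^*v$ in $\cC$, where $z\in T$ and $u,v$ are positive words of degrees $g^-,g^+$. If $g=0$, then $w\sim w^*$.
\end{lemma}
\begin{proof}
If no index occurs with both signs, use the last relation in \eqref{eq.rels}. Otherwise take a shortest factor $X_i^{\epsilon}w'X_i^{-\epsilon}$ of $w$. In $w'$ the index $i$ is absent and no index has both signs. So we may move the letters of $w'$ of sign $-\epsilon$ out to the left, and the others out to the right. With $e=X_i^\epsilon X_i^{-\epsilon}\in T$ this gives
\[w\sim w_1ew_2=\sigma^{\deg w_1}(e)\,w_1w_2 .\]
The mirror images of these moves give $w^*\sim\sigma^{-\deg w_2}(e)(w_1w_2)^*$. Both claims follow by induction on length.
\end{proof}

The description of $\cJ$ by torsion below goes back to \cite{H3}.

\begin{lemma}\label{lem.rec}
Let $E$ be a $\ZZ^n$-graded algebra generated by a subalgebra $R\subset E_0$ and elements $X_i^\pm\in E_{\pm\be_i}$ satisfying \eqref{eq.rels} for a TGWD $(R,\sigma,t)$. Then $E_0=R$, the datum is $\mu$-consistent, and $E/\cJ(E)\iso\cA_\mu(R,\sigma,t)$. If the datum is regular, then $\cJ(E)=\{b\in E~|~zb=0\text{ for some }z\in T\}$.
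\end{lemma}
\begin{proof}
By Lemma \ref{lem.words}, $\cC_0$ is the image of $R$. So the graded surjection $\cC\to E$ is bijective in degree $0$, and $\cJ(\cC)$ is the preimage of $\cJ(E)$. This gives the first claims.

In the regular case the $T$-torsion is a graded ideal meeting $R$ trivially. Conversely, let $b\in\cJ(E)_g$ and let $w$ be a word of degree $g$. Then $w^*b=0$, so $b$ is killed by $ww^*\in\kk^\times T$.
\end{proof}

\begin{example}\label{ex.Eab}
Let $R$ be commutative, $\sigma\in\Aut(R)$ and $F\in R$. Let $W$ be the GWA generated over $R$ by $x,y$ with
\[xr=\sigma(r)x,\qquad yr=\sigma\inv(r)y,\qquad yx=F,\qquad xy=\sigma(F).\]
It is free over $R$ on $1$ and the positive powers of $x$ and $y$, and it is a domain if $R$ is a domain and $F\neq0$ \cite{B}. For $a,b\geq1$, let $E_{a,b}\subset W[z_1^{\pm1},z_2^{\pm1}]$ be generated by $R$ and
\[X_1^+=x^az_1,\qquad X_1^-=y^az_1\inv,\qquad X_2^+=y^bz_2,\qquad X_2^-=x^bz_2\inv,\]
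and grade it by the degree in the central variables $z_1,z_2$. Lemma \ref{lem.rec} applies with $\mu_{ij}=1$, $(\sigma_1,\sigma_2)=(\sigma^a,\sigma^{-b})$ and $t=(y^ax^a,x^by^b)$. If $W$ is a domain, then $E_{a,b}$ is itself a regular, consistent TGWA.
\end{example}

A regular, $\mu$-consistent TGWA is \emph{$\kk$-finitistic} \cite{H2} if each $V_{ij}=\Span_\kk\{\sigma_i^k(t_j)~|~k\in\ZZ\}$ has finite dimension $d_{ij}$. Its generalized Cartan matrix has off-diagonal entries $1-d_{ij}$. Thus it has \emph{type $(A_1)^n$} if $d_{ij}=1$ for all $i\ne j$, and it is \emph{simply laced} if $d_{ij}\le2$ for all $i\neq j$.

\subsection{The coefficient of a word}
Let $A$ be regular and $\mu$-consistent. By Lemma \ref{lem.rec} and \eqref{eq.rels}, $T$ is an Ore set of regular elements of $A$. Hence $A\subset T\inv A$, and every word is a unit of $T\inv A$. Set $Z_g=(X_n^+)^{g_n}\cdots(X_1^+)^{g_1}$ for $g\in\NN^n$, and $Z_g=Z_{g^-}^*Z_{g^+}$ in general.

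Let $w$ be a positive word of degree $g$. For $i<j$, let $x_{ij}(y)$ be the number of letters $X_i^+$ to the left of the $y$th letter $X_j^+$. Define central elements of $T\inv R$ by
\begin{equation}\label{eq.c}
c_{ij}(w)=\prod_{y=1}^{g_j}\sigma_j^y\left(\frac{\sigma_i^{x_{ij}(y)}(t_j)}{t_j}\right),\qquad c(w)=\prod_{i<j}c_{ij}(w).
\end{equation}
The factor $c_{ij}(w)$ depends only on the subword in the letters $X_i^+,X_j^+$, and it is $1$ if either letter is absent.

\begin{lemma}\label{lem.coeff}
We have $w\sim c(w)Z_g$ and $w^*\sim Z_g^*c(w)$.
\end{lemma}
\begin{proof}
Let $i<j$ and $f=\sigma_j(\sigma_i(t_j)/t_j)$. Evaluating each of $X_j^+X_i^+X_j^-X_j^+$ and $X_j^-X_j^+X_i^-X_j^-$ in two ways gives the well-known exchange relations
\[X_i^+X_j^+\sim fX_j^+X_i^+,\qquad X_j^-X_i^-\sim X_i^-X_j^-f.\]
By \eqref{eq.cons2}, $\sigma_k(f)=f$ for $k\ne i,j$. Suppose $w=w_1X_i^+X_j^+w_2$, and put $w'=w_1X_j^+X_i^+w_2$ and $p=\deg w_1$. Then $w\sim\sigma^p(f)w'$ and $w^*\sim(w')^*\sigma^p(f)$, while
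\[\sigma^p(f)=\sigma_i^{p_i}\sigma_j^{p_j}(f)=c(w)/c(w').\]
Finitely many such exchanges turn $w$ into $Z_g$, and $c(Z_g)=1$.
\end{proof}

\section{Groups of diagonal automorphisms and fixed rings}\label{sec.fix}

In this section we first identify the subring $B$, and then compare it with the fixed ring.

\begin{hypothesis}\label{hyp.auto}
Let $A=\cA_\mu(R,\sigma,t)$ be $\mu$-consistent of rank $n$. Let $G\subset\Aut(A)$ be a subgroup with characters $\alpha_i:G\to\kk^\times$ such that
\begin{enumerate}
\item $G$ preserves $R$, and its action on $R$ commutes with the $\sigma_i$;
\item $\psi(X_i^\pm)=\alpha_i(\psi)^{\pm1}X_i^\pm$ for $\psi\in G$, and $m_i=|\alpha_i(G)|$ is finite.
\end{enumerate}
\end{hypothesis}

For regular $A$ the commutation in (1) is automatic, as one sees by applying $\psi$ to $X_i^+r=\sigma_i(r)X_i^+$. Since $t_i=X_i^-X_i^+$, we have $T\subset R^G$. Set
\[Y_i^\pm=(X_i^\pm)^{m_i},\quad \tau_i=\sigma_i^{m_i}|_{R^G},\quad s_i=\prod_{k=0}^{m_i-1}\sigma_i^{-k}(t_i),\quad\nu_{ij}=\mu_{ij}^{m_im_j},\quad L=\bigoplus_i\ZZ m_i\be_i.\]
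Let $B\subset A^G$ be the subalgebra generated by $R^G$ and the $Y_i^\pm$. It is graded by $L\iso\ZZ^n$.

\begin{theorem}\label{thm.fix}
Assume Hypothesis \ref{hyp.auto}. Then $(R^G,\tau,s)$ is a $\nu$-consistent TGWD. If $A$ is regular, or if $R$ is semiprime, then $B\iso\cA_\nu(R^G,\tau,s)$. If $A$ is regular, then $B$ is regular and satisfies both \eqref{eq.cons1} and \eqref{eq.cons2}.
\end{theorem}
\begin{proof}
Iterating \eqref{eq.rels} shows that the $Y_i^\pm$ satisfy the same relations for $(R^G,\tau,s)$ and $\nu$. By Lemma \ref{lem.rec}, this datum is $\nu$-consistent and its TGWA is $B/\cJ(B)$.

Suppose $A$ is regular. The elements $\tau^g(s_i)$ lie in $T$, so they are regular in $A$. Thus the new datum is regular, and $\cJ(B)=0$ by Lemma \ref{lem.rec}. The two equations follow from \cite[Theorem 6.2]{FH}.

Now suppose $R$ is semiprime, and let $b\in\cJ(B)$ have degree $g\in L$. Write $b=\sum_kw_kr_k$, where $r_k\in R^G$ and the $w_k$ are words of degree $g$ in the $Y_i^\pm$. Then $w_k^*b=0$. Let $u$ be any word of degree $g$ in the $X_i^\pm$. Put $z_k=u^*w_k$ and $r=u^*b=\sum_kz_kr_k$. By Lemma \ref{lem.words}, $z_k$ is central in $R$ and $z_k\sim w_k^*u$. Hence
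\[z_kr\sim w_k^*(uu^*)b\in Rw_k^*b=0.\]
So $rRr=0$, and $r=0$. This shows that $A_{-g}b=0$. If $a,a'\in A$ are homogeneous with degrees summing to $-g$, then $(aba')R(aba')\subset abA_{-g}ba'=0$, so $aba'=0$. Therefore $b\in\cJ(A)=0$.
\end{proof}

The isomorphism can fail when neither assumption holds. In particular, \cite[Theorem 3.10]{GR} has to be read with the regularity that its proof uses.

\begin{example}
Let $\chr\kk\neq2$, $D=\kk[\varepsilon]/(\varepsilon^2)$ and $R=D\times D$. Let $\sigma$ exchange the factors and let $F=(1,\varepsilon)$. Then $F\sigma(F)=\varepsilon$ is central in $W$. Take $A=E_{1,1}/\cJ(E_{1,1})$, and let $G$ be generated by the automorphism that fixes $R$ and $X_1^\pm$ and negates $X_2^\pm$. Both entries of $s=(F,\varepsilon)$ are nonzero.

Put $z=z_1^2z_2^2$. In $E_{1,1}$, the element $b=(Y_1^+)^2Y_2^+$ equals $\varepsilon z$, and each of the three orderings of $Y_1^-,Y_1^-,Y_2^-$ has product $\varepsilon z\inv$. So if $u,v$ are words in the $Y_i^\pm$ and $ubv$ has degree $0$, then $ubv=\varepsilon z\,uv\in\varepsilon^2R=0$. Thus the image of $b$ in $A$ lies in $\cJ(B)$. It is nonzero, because $(X_1^-X_2^-)^2b=F^2\varepsilon=(\varepsilon,0)$.
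\end{example}

\subsection{The full fixed ring}

\begin{hypothesis}\label{hyp.split}
In addition to Hypothesis \ref{hyp.auto}, assume that $A$ is regular and that
\begin{enumerate}
\item for each $i$ some $\theta_i\in G$ fixes $R$ pointwise, fixes $X_j^\pm$ for $j\neq i$, and has $\ord\alpha_i(\theta_i)=m_i$;
\item there is an $R^G$-bimodule projection $\pi:R\to R^G$.
\end{enumerate}
\end{hypothesis}

Under the coprimality assumption of \cite{GR}, suitable powers of $\phi$ satisfy (1). If $G$ acts trivially on $R$, then (1) is necessary for $A^G=B$. Indeed, the degrees occurring in $A^G$ then form a lattice of index $|G|$, and $L$ has index $\prod_i m_i$. Condition (2) holds when the image of $G$ in $\Aut(R)$ has finite order invertible in $\kk$.

Call a positive word \emph{coarse} if it is a concatenation of the strings $Y_i^+$. For $g\in L\cap\NN^n$ define submodules of $T\inv R$ by
\[M_g=\sum_{w\text{ positive}}Rc(w),\qquad M_g'=\sum_{w\text{ coarse}}Rc(w),\]
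where the words have degree $g$. By \eqref{eq.c}, they are given explicitly by the datum. Call $I\subset[n]$ \emph{good} if $M_g=M_g'$ for all such $g$ supported in $I$. By Lemma \ref{lem.coeff}, this says that every positive word with indices in $I$ and degree in $L$ is an $R$-linear combination of coarse words.

Let $\Gamma$ be the graph on $[n]$ in which $i\neq j$ are adjacent when $\sigma_i(t_j)\notin R^\times t_j$. This relation is symmetric, since \eqref{eq.cons1} can be written as
\begin{equation}\label{eq.ratio}
\sigma_j\big(\sigma_i(t_j)/t_j\big)\,\sigma_i\big(\sigma_j(t_i)/t_i\big)=\mu_{ij}\mu_{ji}.
\end{equation}
If $A$ is $\kk$-finitistic, then $\Gamma$ is a subgraph of its Dynkin diagram. A \emph{block} of a graph is a maximal connected subgraph with no cut vertex. The blocks of a forest are its edges and isolated vertices.

\begin{theorem}\label{thm.crit}
Assume Hypothesis \ref{hyp.split}. The following are equivalent:
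\begin{enumerate}
\item $A^G=B$, so that $A^G\iso\cA_\nu(R^G,\tau,s)$;
\item $M_g=M'_g$ for all $g\in L\cap\NN^n$;
\item the vertex set of every block of $\Gamma$ is good.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). A positive word of degree $g\in L$ is fixed by $G$, so it lies in $B_g$. By Lemma \ref{lem.words} for the $Y_i^\pm$, the coarse words span $B_g$ over $R^G$. This gives (2).

Assume (2). The map $\pi$ extends to a projection of $T\inv R$ onto $(T\inv R)^G=T\inv R^G$, and all the $c(w)$ lie in this subring. Let $w$ be positive with degree in $L$, and write $c(w)=\sum_kr_kc(w_k)$ with the $w_k$ coarse. Applying $\pi$, we may take $r_k\in R^G$. Then $w,w^*\in B$ by Lemma \ref{lem.coeff}.

The algebra $A^G$ is graded, and the $\theta_i$ force its degrees into $L$. Write $a\in(A^G)_g$ as $\sum_ku_k^*r_kv_k$, with $r_k\in R$ and $u_k,v_k$ positive of degrees $g^-,g^+\in L$. For scalars $\lambda_k$ depending only on the words,
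\[a=Z_{g^-}^*\Big(\sum_k\lambda_kc(u_k)c(v_k)r_k\Big)Z_{g^+}.\]
The outer factors are invariant units, so the middle factor is invariant. It is therefore unchanged when each $r_k$ is replaced by $\pi(r_k)$. Hence $a=\sum_ku_k^*\pi(r_k)v_k\in B$, which gives (1).

Clearly (2) implies (3). For the converse, suppose that $I=I_1\cup I_2$, where $I_1,I_2$ are good, $|I_1\cap I_2|\le1$, and no edge joins $I_1\setminus I_2$ to $I_2\setminus I_1$. We claim that $I$ is good. If $i,j$ are not adjacent, then $c_{ij}(w)\in R^\times$. So for a positive word $w$ with indices in $I$,
\[c(w)\in R^\times c(w|_{I_1})\,c(w|_{I_2}),\]
where $w|_{I_k}$ is the subword with indices in $I_k$. Suppose $\deg w\in L$. Then $c(w)$ is an $R$-combination of products $c(w_1)c(w_2)$, with $w_k$ coarse of the same degree as $w|_{I_k}$. The words $w_1,w_2$ share at most one index $i$, and contain $Y_i^+$ equally often. Matching these occurrences merges them into a coarse word with subwords $w_1$ and $w_2$. This proves the claim. Now (2) follows by repeatedly splitting $\Gamma$ into components and at cut vertices.
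\end{proof}

\begin{remark}
Hypothesis \ref{hyp.split}(2) cannot be omitted, even in the type $A_2$ setting of \cite[Section 5]{GR}. Let $\chr\kk>0$ and $R=\kk[h_1,h_2,h_3,h_4]$. Let $\sigma$ fix $h_1,h_3$ and multiply $h_2,h_4$ by a scalar of infinite order, and take $A=E_{1,1}$ with $F=h_1+h_2$. Let $\phi$ fix $h_1,h_2$ and the $X_i^\pm$, with $\phi(h_3)=h_3+h_1$ and $\phi(h_4)=h_4+h_2$. Then $A_{(1,1)}=(Rh_1+Rh_2)z_1z_2$ contains the invariant $(h_1h_4-h_2h_3)z_1z_2$. It is not in $B_{(1,1)}=(R^\phi h_1+R^\phi h_2)z_1z_2$, since $h_1,h_2$ span the linear invariants.
\end{remark}

\section{TGWAs of type $(A_1)^n$}\label{sec.A1}

We now drop Hypothesis \ref{hyp.split}(1) and allow the fixed ring to have new generators, as in Example \ref{ex.intro}.

\begin{hypothesis}\label{hyp.A1}
Let $A$ be a TGWA of type $(A_1)^n$ over a commutative domain $R$ such that
\[Rt_1+\dots+Rt_n\ne R\qquad\text{and}\qquad Rt_i+R\sigma_i^d(t_i)=R\quad\text{for all $i\in[n]$ and $d\ge1$}.\]
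Let $G$ satisfy Hypothesis \ref{hyp.auto} and act trivially on $R$.
\end{hypothesis}

The $n$th Weyl algebra in characteristic zero satisfies these conditions. By Lemma \ref{lem.coeff}, letters with different indices commute up to scalars, $A_g=RZ_g$ is free of rank one, and $A$ is a domain. Thus $A^G=\bigoplus_{g\in\Lambda}RZ_g$ for the finite index lattice
\[\Lambda=\Big\{g\in\ZZ^n~\Big|~\prod_i\alpha_i(\psi)^{g_i}=1\text{ for all }\psi\in G\Big\}.\]
We say that $A^G$ \emph{is a TGWA over $R$} if it is isomorphic, by a map fixing $R$, to some $\cA_{\mu'}(R,\sigma',t')$ with all $t'_i\neq0$.

\begin{definition}
Let $\cF$ be a rooted forest on $[n]$. A basis $\gamma_1,\dots,\gamma_n$ of $\Lambda$ is \emph{adapted to $\cF$} if each $\gamma_v$ is supported on $v$ and the children of $v$. We write $\gamma_{vk}$ for the $k$th coordinate of $\gamma_v$.
\end{definition}

Consider a walk in $\ZZ^n$ from $0$ to $g$ with steps $g^{(1)},\dots,g^{(r)}$. Cancelling adjacent letters $X_k^\pm X_k^\mp$ one pair at a time gives
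\begin{equation}\label{eq.walk}
Z_{g^{(r)}}\cdots Z_{g^{(1)}}\sim Z_g\prod_{k\in[n]}\prod_{d\in\ZZ}\sigma_k^{-d}(t_k)^{\lfloor e_{k,d}/2\rfloor},
\end{equation}
where $e_{k,d}$ counts the steps that cross the hyperplane $x_k=d+\frac12$. We call the double product the \emph{factor} of the walk.

For a maximal ideal $\fm$ of $R$, call this hyperplane a \emph{wall} if $\sigma_k^{-d}(t_k)\in\fm$. The factor of a walk lies outside $\fm$ exactly when no wall is crossed twice. By Hypothesis \ref{hyp.A1}, each coordinate has at most one wall. Moreover, every choice of one wall in each coordinate occurs. To see this, choose $\fm_0$ containing all the $t_k$ and take $\fm=\sigma^{-p}(\fm_0)$ with $p\in\ZZ^n$.

The role of acyclicity in the next proof is adapted from the local surjectivity theorem of Hartwig and Serganova for multiquivers \cite[Section 4.3]{HS}.

\begin{theorem}\label{thm.A1}
Assume Hypothesis \ref{hyp.A1}. Then $A^G$ is a TGWA over $R$ if and only if $\Lambda$ has a basis adapted to a rooted forest. In that case $A^G$ is regular and consistent of rank $n$.
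\end{theorem}
\begin{proof}
Let $(\gamma_v)$ be an adapted basis. The coordinate $v$ occurs only in $\gamma_v$ and in the vector of the parent of $v$. Changing signs from the roots downward, we may assume $\gamma_{vk}\gamma_{wk}\le0$ for all $k$ and all $v\neq w$. Then $Z_{\gamma_v}Z_{-\gamma_w}\sim Z_{-\gamma_w}Z_{\gamma_v}$ by \eqref{eq.walk}. So the $Z_{\pm\gamma_v}$ satisfy \eqref{eq.rels} for the automorphisms $\sigma^{\gamma_v}$ and the nonzero elements $Z_{-\gamma_v}Z_{\gamma_v}$. By Lemma \ref{lem.rec}, they generate a regular, consistent TGWA $E\subset A^G$ over $R$.

Let $g=\sum_vn_v\gamma_v$ and let $\fm$ be a maximal ideal. We order the $n$ steps $n_v\gamma_v$ so that no wall is crossed twice. The coordinate of a root is changed by one step only. Any other coordinate $v$ is changed only by the steps of $v$ and of its parent, say by $a$ and $b$. If both orders of these two steps crossed its wall twice, then $0$ and $a+b$ would lie on one side and $a$ and $b$ on the other. This is impossible, because the two pairs have the same midpoint. So we may choose a suitable order for each edge of $\cF$. As $\cF$ has no cycles, these choices extend to a total order. By \eqref{eq.walk}, the ideal $\{r\in R~|~Z_gr\in E\}$ is not contained in $\fm$. Since $\fm$ was arbitrary, $Z_g\in E$, and so $E=A^G$.

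Conversely, suppose $A^G=\cA_{\mu'}(R,\sigma',t')$ with generators $U_i^\pm\neq0$. If $g_k\neq0$, then $\sigma^g(t_k)$ is comaximal with the nonunit $t_k$. So the $\sigma^g$ are distinct, and $U_i^\pm r=(\sigma_i')^{\pm1}(r)U_i^\pm$ forces $U_i^\pm\in A_{\pm\gamma_i}$ for some $\gamma_i$. These vectors generate $\Lambda$. They are independent, since otherwise the rank one module $A_0$ would contain nonzero elements of two different degrees for the grading of $\cA_{\mu'}(R,\sigma',t')$. So they form a basis. It follows that $A_{\pm\gamma_i}=RU_i^\pm$, that is, $U_i^\pm\in R^\times Z_{\pm\gamma_i}$.

For $i\ne j$, the relation $U_i^+U_j^-\sim U_j^-U_i^+$ shows that the walks $0,\gamma_i,\gamma_i-\gamma_j$ and $0,-\gamma_j,\gamma_i-\gamma_j$ have associated factors. Suppose $\gamma_{ik}\gamma_{jk}>0$. Place the $k$th wall next to $\gamma_{ik}$, on the side facing $0$, and place the other walls far away. The first walk crosses a wall twice and the second crosses none, a contradiction. So each coordinate is nonzero in one or two basis vectors, and in the latter case the signs are opposite.

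Form a multigraph on the basis vectors, with an edge for each coordinate occurring twice. Suppose it has a cycle, in which the coordinate $k_a$ joins $\gamma_{i_a}$ to $\gamma_{i_{a+1}}$. Place the $k_a$th wall at $\pm\frac12$, with the sign of $\gamma_{i_ak_a}$. Choose a nonzero $g\in\Lambda\cap\ZZ\be_{k_1}$ on the same side of the $k_1$th wall as $0$. A walk from $0$ to $g$ with steps $\pm\gamma_i$ must use a vertex of the cycle, and all the coordinates $k_a$ vanish until it first does so. If that step is $\gamma_{i_a}$ or $-\gamma_{i_{a+1}}$, then it crosses the $k_a$th wall, which must later be crossed again. So the factors of all these walks lie in one maximal ideal. This contradicts $Z_g\in A^G$.

Hence the multigraph is a forest. The matrix $(\gamma_{ik})$ is nonsingular, so a component with $r$ vertices involves exactly $r$ coordinates. Of these, $r-1$ are its edges, and the last occurs in a single vertex, which we take as the root. Label the root by this last coordinate, and every other vertex by the edge leading to its parent. With this labeling the basis is adapted.
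\end{proof}

A \emph{descending path} in a rooted forest is a sequence of vertices, possibly empty, in which each is a child of the previous one.

\begin{corollary}\label{cor.cyclic}
Assume Hypothesis \ref{hyp.A1} with $G=\grp\phi$. Then $A^\phi$ is a TGWA over $R$ if and only if there is a rooted forest on $[n]$ in which $\{i~|~q\text{ divides }m_i\}$ is a descending path for every prime power $q>1$.
\end{corollary}
\begin{proof}
Write $\alpha_i$ for $\alpha_i(\phi)$. Fix a rooted forest, and let $D_v$ consist of $v$ and its descendants. The condition on prime powers is equivalent to the following two conditions:
\begin{enumerate}
\item[(i)] $\gcd(m_v,m_w)=1$ whenever $D_v\cap D_w=\emptyset$;
\item[(ii)] $\gcd(m_v,m_w)$ divides $m_u$ whenever $u\in D_v\setminus\{v\}$ and $w\in D_u$.
\end{enumerate}

Suppose $(\gamma_v)$ is an adapted basis. For $v\ne w$, choose $\zeta=\alpha_v^a=\alpha_w^b$ of order $\gcd(m_v,m_w)$, and write $a\be_v-b\be_w=\sum_in_i\gamma_i$. In case (i), the basis is triangular with nonzero diagonal, so induction from the roots gives $n_i=0$ outside $D_v\cup D_w$. Then $a\be_v=\sum_{i\in D_v}n_i\gamma_i\in\Lambda$, so $\zeta=1$. In case (ii), the $\gamma_i$ with $i\notin D_u$ vanish on $D_u\setminus\{u\}$. Therefore $\sum_{i\in D_u}n_i\gamma_i\in-b\be_w+\ZZ\be_u$, so $\zeta\in\grp{\alpha_u}$.

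Conversely, assume (i) and (ii). Let $H_v$ and $H_v'$ be generated by the $\alpha_w$ with $w$ in $D_v$ and in $D_v\setminus\{v\}$, respectively. Put $a_v=[H_v:H'_v]$. Then $\alpha_v^{a_v}$ lies in $\grp{\alpha_v}\cap H_v'$, a group of order
\[\lcm\{\gcd(m_v,m_w)~|~w\in D_v\setminus\{v\}\}.\]
By (ii), this divides the least common multiple of the $m_u$ over the children $u$ of $v$. As $H_v$ is cyclic, $\alpha_v^{a_v}=\prod_u\alpha_u^{b_u}$ for some integers $b_u$. Set $\gamma_v=a_v\be_v-\sum_ub_u\be_u\in\Lambda$. By (i), $|H_v|=a_v\prod_u|H_u|$, and the groups at the roots have coprime orders. So the determinant of the $\gamma_v$ is $\prod_va_v=|\grp{\alpha_1,\dots,\alpha_n}|=[\ZZ^n:\Lambda]$, and they form an adapted basis.
\end{proof}

\begin{example}
Pairwise coprime orders correspond to the forest without edges. A single path works if $n\le2$, or if the $m_i$ are totally ordered by divisibility. For $(m_1,m_2,m_3)=(6,10,15)$ every pair of vertices would have to be an edge, so $A^\phi$ is not a TGWA over $R$.
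\end{example}

\section{Rank $2$ and forests}\label{sec.A2}

Throughout this section $A$ is $\kk$-finitistic and Hypothesis \ref{hyp.split} holds. Single vertices are always good. So if $\Gamma$ is a forest, as it is in every finite type, Theorem \ref{thm.crit} says that $A^G=B$ exactly when every edge is good. In the proofs we label the edge $\{1,2\}$ and write $X_i$ for $X_i^+$.

\begin{theorem}\label{thm.finite}
Suppose $\Gamma$ is a forest. Then $A^G=B$ if and only if, for every edge $\{i,j\}$, we have $M_g=M_g'$ for the finitely many degrees
\[g=am_i\be_i+bm_j\be_j,\qquad 1\le a\le m_j\lceil d_{ij}/m_i\rceil,\qquad1\le b\le m_i\lceil d_{ji}/m_j\rceil.\]
\end{theorem}
\begin{proof}
Suppose $\{1,2\}$ is not good. The $R$-span $S$ of the coarse words is a subring of $A$. Let $w\notin S$ be a shortest word in $X_1,X_2$ with degree $g=(am_1,bm_2)$ in $L$. Take it lexicographically first among such words of degree $g$, where $X_1<X_2$. Clearly $a,b\ge1$, and it suffices to prove the upper bounds.

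The \emph{path} of a word is the set of degrees of its prefixes. By minimality,
\begin{equation}\label{eq.star}
\text{a word of degree $g$ in $X_1,X_2$ lies in $S$ if its path meets $L\setminus\{0,g\}$.}
\end{equation}

Any $d_{ij}$ consecutive elements $\sigma_i^k(t_j)$ span $V_{ij}$. So Lemma \ref{lem.coeff} gives the Serre relations of \cite{H2} in the form
\[X_2X_1^{d_{12}}\in\Span_\kk\{X_1^kX_2X_1^{d_{12}-k}~|~k\geq1\},\qquad X_2^{d_{21}}X_1\in\Span_\kk\{X_2^kX_1X_2^{d_{21}-k}~|~k<d_{21}\}.\]
The spanning words are lexicographically smaller, so $w$ contains neither $X_2X_1^{d_{12}}$ nor $X_2^{d_{21}}X_1$. By \eqref{eq.star}, it does not begin with $X_1^{m_1}$ or end with $X_2^{m_2}$. Hence at each height the path of $w$ has at most $\lceil d_{12}/m_1\rceil$ points with first coordinate in $m_1\ZZ$. The same holds with the two coordinates exchanged.

For $0\le k<a$, choose a point of the path with first coordinate $km_1$. If $a>m_2\lceil d_{12}/m_1\rceil$, these points have more than $m_2$ distinct heights. So two of them have distinct heights that are congruent modulo $m_2$. The factor of $w$ between them is shorter than $w$ and has degree in $L$. It is therefore an $R$-combination of coarse words, each containing $Y_2^+$.

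Substitute this combination into $w$. The path of each resulting word contains a vertical segment of length $m_2$ with first coordinate in $m_1\ZZ$, and this segment meets $L$. If it contains $0$ or $g$, then its other endpoint lies in $L\setminus\{0,g\}$, since $a\ge1$. So $w\in S$ by \eqref{eq.star}, a contradiction. The bound on $b$ is proved in the same way.
\end{proof}

\subsection{The simply laced case}
For an edge $\{i,j\}$ of $\Gamma$, put $J_{ij}=Rt_j+R\sigma_i(t_j)$. Let $N_{ij}$ be the least $N\ge1$ with $\sigma_i^N(t_j)\sim t_j$, or $\infty$ if there is none. Note that $N_{ij}\geq2$.

\begin{theorem}\label{thm.ADE}
Suppose that $R$ is an integrally closed commutative domain, $A$ is simply laced, and $\Gamma$ is a forest. Then $A^G=B$ if and only if every edge $\{i,j\}$ satisfies both of the following:
\begin{enumerate}
\item $m_i+m_j\le N_{ij}$;
\item $\min(m_i,m_j)=1$, or the ideal $J_{ij}$ is invertible.
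\end{enumerate}
\end{theorem}

The sufficient condition of \cite[Section 5]{GR} corresponds to $n=2$, $N_{12}=\infty$ and $\min(m_1,m_2)=1$.

We prove two lemmas first, under the hypotheses of the theorem. Write $V=V_{12}$, $J=J_{12}=RV$, $N=N_{12}$ and $\ell_k=\sigma_1^k(t_2)$. Then $\dim V=2$, and $\ell_j\sim\ell_k$ exactly when $j\equiv k \pmod N$, which means $j=k$ if $N=\infty$.

Read a word $w$ in $X_1,X_2$ from left to right as a walk on $\ZZ$ starting at $0$, where $X_1$ is a step $+1$ and $X_2$ is a step $-1$. Let $P(w)$ be the product that has one factor $\ell_k$ for each step from $k+1$ to $k$.

\begin{lemma}\label{lem.A2}
If $w$ has degree $g$, then $c(w)\sim P(w)/(\ell_{-1}\cdots\ell_{-g_2})$. Moreover $N_{12}=N_{21}$, and $J_{12}$ is invertible if and only if $J_{21}$ is.
\end{lemma}
\begin{proof}
Put $f=\ell_1/\ell_0$ and $f'=\sigma_2(t_1)/t_1$. If $f$ were algebraic over $\kk$, then $f^{\pm1}$ would be integral over $R$, and $f$ would be a unit of $R$. Since $\{1,2\}$ is an edge, $f$ is transcendental.

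As $d_{12}=2$, we have $\sigma_1(f)=\kappa_1+\kappa_2/f$ for scalars with $\kappa_2\ne0$. There is a similar equation for $\sigma_2(f')$. By \eqref{eq.ratio}, it gives $1/\sigma_2(f)=\kappa_3+\kappa_4f$ with $\kappa_4\neq0$. Therefore
\[\frac{f}{(\kappa_3+\kappa_1\kappa_4)f+\kappa_2\kappa_4}=\sigma_1\sigma_2(f)=\sigma_2\sigma_1(f)=(\kappa_1+\kappa_2\kappa_3)+\kappa_2\kappa_4f.\]
Evaluating these rational functions at $f=0$ gives $\kappa_1+\kappa_2\kappa_3=0$. Hence $\sigma_2(f)\sim\sigma_1\inv(f)$, and so $\sigma_2^y(\ell_x/\ell_0)\sim\ell_{x-y}/\ell_{-y}$. The $y$th letter $X_2$ ends at the point $x_{12}(y)-y$, so \eqref{eq.c} gives the first claim.

Now \eqref{eq.ratio} gives $f'\sim\ell_{-2}/\ell_{-1}$, and thus $\sigma_2^k(t_1)/t_1\sim\ell_{-k-1}/\ell_{-1}$. So $N_{21}=N$ and $\ell_{-1}J_{21}=t_1J$.
\end{proof}

\begin{lemma}\label{lem.basis}
Let $1\le m<N$, and put $p_k=\ell_{k-1}\ell_{k-2}\cdots\ell_{k-m}$. Then $p_0,\dots,p_m$ is a basis of $\Sym^mV$.
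\end{lemma}
\begin{proof}
In the polynomial ring $\Sym V$, the form $\ell_k$ divides $p_{k'}$ for $0\le k<k'\le m$, but it does not divide $p_k$. So these $m+1$ elements are linearly independent.
\end{proof}

The image of $p_k$ in $R$ is $P(X_1^kX_2^mX_1^{a-k})$, for any $a\geq k$.

\begin{proof}[Proof of Theorem \ref{thm.ADE}]
By Lemma \ref{lem.A2}, the edge is good exactly when, in each degree in $L$, the ideal generated by all $P(w)$ is generated by those with $w$ coarse. By the same lemma, we may exchange the two indices when convenient.

\emph{A good edge satisfies (1).} Suppose $N<m_1+m_2$. Choose $0\le e<m_1$ and $0\le e'<m_2$ with $e+e'=N-1$. Since $R$ is integrally closed and $\ell_1/\ell_0\notin R^\times$, there is a valuation $v$, nonnegative on $R$, with $v(\ell_0)\ne v(\ell_1)$. Then $v$ has a constant value $v_0$ on $V$ outside one of the lines $\kk\ell_0,\kk\ell_1$, and is larger on that line. Composing $v$ with a power of $\sigma_1$, we may assume that the exceptional line is $\kk\ell_e=\kk\ell_{-e'-1}$.

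Let $K=m_1m_2$. Words of degree $(K,K)$ are closed walks. One of them oscillates inside $[-e',e]$, and it has $v(P(w))=Kv_0$. A coarse word leaves this interval during its first run of equal letters. As it returns, $P(w)$ has a factor $\ell_e$ or $\ell_{-e'-1}$, so $v(P(w))>Kv_0$. Thus the edge is not good.

\emph{A good edge satisfies (2).} Suppose $m_1\ge m_2=m\ge2$. By (1) and Lemma \ref{lem.basis}, the $P(w)$ of degree $(m_1,m_2)$ generate $J^m$. There are only two coarse words of this degree, so $J^m$ has two generators. For a maximal ideal $\fm$, the $m+1\geq3$ elements $\ell_0^k\ell_1^{m-k}$ are therefore linearly dependent in $J^m/\fm J^m$. So $f=\ell_1/\ell_0$ is a root of a polynomial over $R_\fm$ with a unit coefficient. Over an integrally closed local domain, such an element or its inverse lies in the ring \cite[Theorem 67]{K}. Hence $J$ is locally principal. Being finitely generated and nonzero, it is invertible.

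\emph{The edge is good if (1) holds and $J$ is invertible.} Localize at a maximal ideal $\fm$. The map from $V$ to the one-dimensional space $J_\fm/\fm J_\fm$ is nonzero, so its kernel is at most a line. Hence $\ell_k$ generates $J_\fm$ for all $k$ outside at most one class modulo $N$. For each exceptional $k$, place a wall between $k$ and $k+1$.

The walls cut $\ZZ$ into intervals with at least $m_1+m_2$ points. So from any point, one of the steps $+m_1$ and $-m_2$ crosses no wall. Build a coarse word $w'$ of a given degree by taking such a step as long as steps of both kinds remain, and then taking the remaining steps. It crosses only the walls that separate its endpoints, once each. Every word $w$ of the same degree makes these crossings too. Thus $P(w')$ divides $P(w)$ in $R_\fm$.

\emph{The edge is good if $m_1=1$ and $m_2=m<N$.} A word with degree in $L$ is a product of powers of $X_1$ and words $w$ of degree $(a,m)$, so it suffices to treat the latter. If $a\ge m$, then $P(w)\in\Span_\kk\{p_0,\dots,p_m\}$ by Lemma \ref{lem.basis}. If $a<m$, the walk ends at $a-m<0$. So, computed in $\Sym V$, the element $P(w)$ lies in $\ell_{-1}\cdots\ell_{a-m}\Sym^aV$. This space has dimension $a+1$ and contains the independent elements $p_0,\dots,p_a$, which therefore span it. In both cases the spanning elements come from coarse words of degree $(a,m)$.
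\end{proof}

\begin{example}
Take $A=E_{1,1}$. If $\chr\kk=0$, $R=\kk[h]$, $\sigma(h)=h-1$ and $F=h$, then $A^G=B$ for all $m_1,m_2$. Now let $R=\kk[h_1,h_2]$, $\sigma(h_1)=h_1$, $\sigma(h_2)=qh_2$ with $q\neq0,1$, and $F=h_1+h_2$. Then $A^G=B$ exactly when $\min(m_1,m_2)=1$ and $\max(m_1,m_2)<\ord(q)$.
\end{example}

\begin{remark}
The conditions on edges do not suffice when $\Gamma$ has a cycle. Adjoin central units $z_1,z_2,z_3$ to the third Weyl algebra over $\CC$, and read indices modulo $3$. By Lemma \ref{lem.rec}, the elements $X_i^+=x_{i+1}\partial_iz_i$ and $X_i^-=x_i\partial_{i+1}z_i\inv$ generate a TGWA over $\CC[x_1\partial_1,x_2\partial_2,x_3\partial_3]$. It is simply laced, with $N_{ij}=\infty$ and $J_{ij}$ principal. Take $(m_1,m_2,m_3)=(2,1,1)$. On linear forms, with $z_i$ acting as $1$, the element $Y_1^+$ acts as zero but $(X_3^+X_2^+X_1^+)^2$ does not. So this invariant is not in $B$.
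\end{remark}

\section{A fixed ring that is not a TGWA}\label{sec.counter}

Let $\kk=\CC$, and let $q\in\CC^\times$ have infinite order. In Example \ref{ex.Eab}, take
\[R=\CC[u^{\pm1}],\qquad\sigma(u)=q\inv u,\qquad F=(u-q\inv)^2(u-1)(u-q^5),\qquad A=E_{2,3}.\]
Then $A$ is a finitely generated domain and a regular, consistent, $\CC$-finitistic TGWA. Let $\phi$ fix $R$, with $\alpha_1$ a primitive cube root of unity and $\alpha_2=-1$. It satisfies \cite[Hypothesis 3.1]{GR}, and $A^\phi=\bigoplus_{g\in L}A_g$ with $L=3\ZZ\times2\ZZ$.

Put $\delta=(3,2)$ and $z=z_1^3z_2^2$. For each $K\in\ZZ$ we have $A_{K\delta}=I_Kz^K$ for a nonzero ideal $I_K$ of $R$.

\begin{lemma}\label{lem.corridor}
Let $K\geq1$.
\begin{enumerate}
\item We have $I_K\subset(u-1)R$, and $A_gA_{-g}\subset(u-1)R$ for all $g\neq0$.
\item The space $A_{K\delta}$ is not contained in the sum of the $A_gA_{K\delta-g}$ over $g\in L\setminus\{0,K\delta\}$.
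\end{enumerate}
\end{lemma}
\begin{proof}
Read a word from right to left as a walk on $\ZZ$ starting at $0$, where $X_1^\pm$ is a step $\pm2$ and $X_2^\pm$ is a step $\mp3$. A word with degree in $L$ ends in $6\ZZ$, and a word with degree in $\ZZ\delta$ is a closed walk. The relations of $W$ show, as in \eqref{eq.walk}, that a closed walk equals a power of $z$ times $\prod_d\sigma^{-d}(F)^{e_d}$, where $e_d$ counts the upward crossings of $d+\frac12$. Since $\sigma^{-d}(F)=F(q^du)$, this coefficient vanishes at $u=1$ to order
\[2e_{-1}+e_0+e_5,\]
which we call the \emph{cost}. A nonempty closed walk crosses $\frac12$ or $-\frac12$ in both directions, so its cost is positive. This proves (1).

Suppose a closed walk visits $6\ZZ$ at an intermediate time. If it visits $0$, it splits into two nonempty closed walks. If it visits a point $\geq6$, then $e_0,e_5\ge1$. If it visits a point $\le-6$, then $e_{-1}\ge1$. In each case its cost is at least $2$. So the sum in (2) lies in $(u-1)^2Rz^K$. On the other hand, the walk
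\[0,\ 2,\ 4,\ 1,\ 3,\ \underbrace{5,\ 2,\ 4,\ 1,\ 3}_{\text{$K-1$ times}},\ 0\]
has $3K$ steps $+2$ and $2K$ steps $-3$. It is a word of degree $K\delta$ and cost $1$.
\end{proof}

\begin{theorem}\label{thm.counter}
The fixed ring $A^\phi$ is not generated by $R$ and finitely many further elements. It is not isomorphic, as a $\CC$-algebra, to any consistent TGWA $\cA_{\mu'}(R',\sigma',t')$ with all $t_i'\neq0$, of any rank $r\ge1$ and over any algebra $R'$.
\end{theorem}
\begin{proof}
Write $S=A^\phi$. Suppose $S$ is generated by $R$ and the $A_g$ with $g$ in a finite set $\Omega\subset L\setminus\{0\}$. If $K\geq1$ and $K\delta\notin\Omega$, then $A_{K\delta}=\sum_{g\in\Omega}A_gA_{K\delta-g}$. This contradicts Lemma \ref{lem.corridor}(2) and proves the first claim.

Suppose $S$ is a TGWA as in the statement. It then has generators $U_i^\pm\neq0$ and a second grading $S=\bigoplus_{h\in\ZZ^r}S^{(h)}$, with $S^{(0)}=R'$. We use the standard fact that, in a domain graded by an ordered group, the factors of a nonzero homogeneous element are homogeneous. In particular, the unit $u$ is homogeneous for the second grading.

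We first show that $R\subset S^{(0)}$. The ideal $\mathfrak c$ generated by all commutators of $S$ is graded for every grading. By Lemma \ref{lem.corridor}(1),
\[(u-1)R\oplus\bigoplus_{0\ne g\in L}A_g\]
is an ideal with quotient $\CC$, so $\mathfrak c\ne S$. Since $[Y_1^+,u]=(q^{-6}-1)uY_1^+$, the ideal $\mathfrak c$ contains the nonzero Laurent polynomial $s_1=Y_1^-Y_1^+$. If $u$ had nonzero degree, the terms of $s_1$ would have distinct degrees, and $\mathfrak c$ would contain a unit. So $R\subset S^{(0)}$.

For nonzero $a\in A_g$ and $b\in A_{-g}$ with $g\in L$, we have $0\neq ab\in S^{(0)}$. Hence $a$ and $b$ are homogeneous of opposite degrees for the second grading. It follows that $A_g\subset S^{(\lambda(g))}$ for a homomorphism $\lambda:L\to\ZZ^r$. It is surjective because $U_i^+\ne0$, so $r\le2$. If $r=2$, then $\lambda$ is bijective and $R'=R$, contrary to the first claim.

So $r=1$. By Lemma \ref{lem.words}, for $k\geq0$ we have
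\[S^{(\pm k)}=S^{(0)}(U^\pm)^k=(U^\pm)^kS^{(0)}.\]
Replacing $\lambda$ by $-\lambda$ and exchanging $U^+$ with $U^-$ if necessary, we may assume $\lambda(\delta)\ge0$. The element $U=U^+$ is a factor of every element of $A_g$ with $\lambda(g)=1$. Hence $U\in A_\gamma$ for some $\gamma\in L$ with $\lambda(\gamma)=1$.

If $\lambda(\delta)>0$, then $A_{K\delta}=A_{K\delta-\gamma}U$ for all $K\ge1$. For $K\delta\ne\gamma$ this contradicts Lemma \ref{lem.corridor}(2).

If $\lambda(\delta)=0$, then $A_\delta U=A_{\delta+\gamma}=UA_\delta$. Hence $\sigma^e(I_1)=I_1$, where $e=2\gamma_1-3\gamma_2$. Here $e\neq0$, because $\gamma\notin\ZZ\delta$. The zero set of $I_1$ in $\CC^\times$ is therefore stable under multiplication by $q^e$. But this set is finite, and it contains $1$ by Lemma \ref{lem.corridor}(1). This is impossible, as $q$ has infinite order.
\end{proof}

\begin{remark}
The proof of the first claim also applies to $R=\CC[h]$, $\sigma(h)=h-1$ and $F=(h+1)^2h(h-5)$, using the order of vanishing at $h=0$. So finite generation of the fixed ring already fails for the noncommutative Kleinian fiber products of \cite{H3}.
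\end{remark}

\end{document}
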